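\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fix}{Fix}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{conj}{Conjecture}

\numberwithin{equation}{section}

\title[A short proof of connectivity for $\PSL(2,q)$]
{A Short Proof of the Connectivity of the Product Replacement Graph
of $\PSL(2,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The product replacement algorithm performs a random walk on a graph
$\Gamma_k(G)$ formed by the generating $k$-tuples of a finite group
$G$. Garion proved that this graph is connected when $G$ is
$\PSL(2,q)$ or $\PGL(2,q)$ and $k \geq 4$. We give a short proof of
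her theorem, valid in every characteristic. It uses only Dickson's
list of subgroups and the fact that $G$ has two generators. The main
step is a count of the elements in a single coset.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

\subsection{The product replacement algorithm and its graph}
The \emph{product replacement algorithm} of~\cite{CLMNO} samples
elements of a finite group $G$. It stores a list of generators and
repeatedly multiplies one of them by another. Write $d(G)$ for the
least size of a generating set of $G$, and for $k \geq d(G)$ write
$V_k(G)$ for the set of $k$-tuples $(g_1,\dots,g_k)$ that generate
$G$. The algorithm walks on the graph $\Gamma_k(G)$ with vertex set
$V_k(G)$, in which an edge changes a single entry by
\[
    g_i \mapsto g_i g_j^{\pm 1} \qquad \text{or} \qquad
    g_i \mapsto g_j^{\pm 1} g_i \qquad (j \neq i).
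\]
Allowing also the exchange of two entries and the inversion of an
entry gives the \emph{extended graph} $\tilde\Gamma_k(G)$. For
$k > d(G)$, the connectivity of either graph implies that of the
other~\cite[Prop.~2.2.1]{P}, and we work with the extended one.

\subsection{Connectivity for simple groups}
Dunwoody~\cite{Du} showed that $\tilde\Gamma_k(G)$ is connected
whenever $G$ is solvable and $k > d(G)$. The corresponding question
for simple groups is discussed in the surveys~\cite{L,P}.

\begin{conj} \textbf{(Wiegold).}
The graph $\tilde\Gamma_k(G)$ is connected for all finite simple
groups $G$ and all $k \geq 3$.
\end{conj}

Gilman~\cite{Gi} settled the case of $\PSL(2,p)$ for primes
$p \geq 5$, and Evans~\cite{E} that of $\PSL(2,2^m)$ and the Suzuki
groups. Avni and Garion~\cite{AG} obtained connectivity for all simple
groups of Lie type once $k$ exceeds a bound that depends only on the
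rank. The subject of this note is the following result, which for odd
$q$ is the main theorem of Garion~\cite{Ga}. For even $q \geq 4$ it is
contained in~\cite{E}.

\begin{Theorem} \label{main}
Suppose that $q$ is a prime power, $G$ is one of the groups
$\PSL(2,q)$ and $\PGL(2,q)$, and $k \geq 4$. Then
$\tilde\Gamma_k(G)$, and therefore also $\Gamma_k(G)$, is connected.
\end{Theorem}

\subsection{The method}
The proof in~\cite{Ga} passes through nine lemmas. It treats $p=3$
apart from the other odd characteristics, and split elements apart
from non-split ones. It also relies on the theorems of Dunwoody and
Gilman, and on the fact that these groups have spread $2$ for $q>3$.
The proof below needs none of these distinctions or results.

We keep two entries $w,x$ of the tuple in place, asking only that
$w^2 \neq 1$ and that $x$ does not preserve the fixed point set of $w$
on the projective line. Then $\langle w,x \rangle$ has trivial
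centralizer, and it lies in at most one conjugate of $\PGL(2,r)$ for
each $r$. Since the orders of these groups grow geometrically, a coset
of one of them cannot be covered by the smaller ones, even with the
help of a point stabilizer. This lets us enlarge the subgroup
generated by three entries until some entry becomes redundant. The
entry $w$ never changes in this process, and for that reason no
information about spread is required.

The general plan is inherited from earlier work. Reduction to
redundant tuples goes back to Gilman~\cite{Gi}. The idea of fixing an
element $w$ and enlarging the subgroups that contain it is due to
Evans~\cite{E}, and is used in~\cite{AG,Ga}. Uniqueness statements
similar to Lemma~\ref{rigid}(3), under stronger hypotheses on the
common subgroup, appear in~\cite[Lemma~3.9]{Ga}
and~\cite[\S2.4]{AG}; we prove ours by the standard Galois descent
argument. What we add is the choice of the pair $(w,x)$, the count in
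Lemma~\ref{count}, and the use of Proposition~\ref{redundant} in place
of spread.

Section~2 recalls the classical facts that we need and describes the
subgroups containing $w$ and $x$. Section~3 proves Theorem~\ref{main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

\subsection{Definitions} \label{definitions}
From now on $q$ is a power of a prime $p$, and $G$ is $\PSL(2,q)$ or
$\PGL(2,q)$. The group $G$ is non-abelian and is generated by two
elements. (See~\cite{St} for $\PSL(2,q)$ with $q \geq 4$,
and~\cite{W} for $\GL(2,q)$ and hence $\PGL(2,q)$. The remaining
groups are $S_3$ and $A_4$.)

Let $\mathbb{F}$ be an algebraic closure of $\mathbb{F}_p$ and put
$\bar G = \PGL(2,\mathbb{F})$. For each power $r$ of $p$ we regard
$\PGL(2,r)$ as a subgroup of $\bar G$. It has order $r(r^2-1)$, and
$\PSL(2,r)$ is a normal subgroup of it of index at most $2$.

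\subsection{Group elements} \label{elements}
The group $\bar G$ acts by M\"obius transformations on the line
$\mathbb{P} = \mathbb{F} \cup \{\infty\}$. All points and orbits below
refer to this action. For $g \neq 1$, the set $\Fix(g)$ of fixed
points of $g$ has one or two elements. If $g$ interchanges two points,
then it is conjugate to a map $t \mapsto \lambda/t$, and so $g^2=1$.

\subsection{Subgroups} \label{subgroups}
Adapting the terminology of~\cite{Ga}, we say that a subgroup of
$\bar G$ is
\begin{itemize}
\item \emph{structural} if it has an orbit of one or two points;
\item \emph{small} if it is isomorphic to $A_4$, $S_4$ or $A_5$;
\item a \emph{subfield subgroup of level $r$}, where $r$ is a power of
$p$, if it is conjugate in $\bar G$ to $\PSL(2,r)$ or $\PGL(2,r)$.
\end{itemize}
These classes overlap, which will do no harm. We use the
classification of subgroups in the following form; see
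Dickson~\cite[\S\S239--261]{D}, or~\cite[Theorems B and C]{F} for a
statement over $\mathbb{F}$.

\begin{theorem} \label{dickson}
Every finite subgroup of $\bar G$ is structural, small, or a subfield
subgroup.
\end{theorem}

Among subfield subgroups, a larger level means a larger order, because
$s \geq 2r$ gives $\frac12 s(s^2-1) > r(r^2-1)$.

If $q \geq 3$, then $G$ is not structural. Indeed, $G$ contains the
group of translations by elements of $\mathbb{F}_q$, whose orbits
other than $\{\infty\}$ have $q$ points, and it contains the map
$t \mapsto -1/t$, which moves $\infty$.

\subsection{Rigid pairs}
Call a pair $(w,x)$ of elements of $\bar G$ \emph{rigid} if
$w^2 \neq 1$ and $x$ does not map $\Fix(w)$ onto itself.

\begin{lemma} \label{rigid}
Let $(w,x)$ be a rigid pair and let $K = \langle w,x \rangle$.
\begin{enumerate}
\item $K$ fixes at most one point, and every structural subgroup
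containing $K$ fixes a point.
\item The centralizer of $K$ in $\bar G$ is trivial.
\item If two subfield subgroups of the same level contain $K$, then
one of them contains the other.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Delta$ be a $K$-invariant set of one or two points. As
$w^2 \neq 1$, the element $w$ cannot interchange two points, so
$\Delta \subseteq \Fix(w)$. As $x$ preserves $\Delta$ but not
$\Fix(w)$, the inclusion is proper. Thus
\begin{equation} \label{delta}
    \Delta = \{\alpha\} \quad \text{and} \quad
    \Fix(w) = \{\alpha,\beta\} \quad
    \text{for some } \alpha \neq \beta.
\end{equation}
In particular no set of two points is $K$-invariant, and both
assertions follow.

(2) Suppose that $c \neq 1$ centralizes $K$. Then $\Delta = \Fix(c)$
is $K$-invariant, so~\eqref{delta} holds for it. But $c$ preserves
$\Fix(w)$ and fixes $\alpha$, so it fixes $\beta$ as well. This is a
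contradiction.

(3) After a conjugation, the two subgroups are $A$ and $gBg^{-1}$,
where $g \in \bar G$ and $A,B \in \{\PSL(2,r),\PGL(2,r)\}$. Let
$\sigma$ be the automorphism of $\bar G$ that raises matrix entries to
the $r$-th power. Its fixed subgroup is $\PGL(2,r)$, as one sees by
scaling a matrix so that some entry is $1$. For each $u \in K$, both
$u$ and $g^{-1}ug$ are fixed by $\sigma$, whence
\[
    \sigma(g)^{-1} u \, \sigma(g) = g^{-1} u g.
\]
So $\sigma(g)g^{-1}$ centralizes $K$, and is trivial by~(2). Therefore
$g \in \PGL(2,r)$ and $gBg^{-1} = B$. Finally, one of $A$ and $B$
contains the other.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{main}}

Fix $k \geq 4$. Two tuples are \emph{connected} if they lie in the
same component of $\tilde\Gamma_k(G)$. Besides permuting the entries,
we shall use only the following operation, which is a sequence of left
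multiplications and so stays within a component.
\begin{itemize}
\item[(M)] Replace an entry $g_i$ by $hg_i$, where $h$ lies in the
subgroup generated by the other entries.
\end{itemize}
Thus an entry that lies in the subgroup generated by the others can be
replaced by $1$, and an entry equal to $1$ can be replaced by any
element of $G$.

Steps 1 and 2 are statements about subgroups, and Step 3 applies them
to tuples. Four entries are needed there, two for the rigid pair and
two to work with. The argument does not cover $k=3$.

\subsection{Step 1: The small subgroups}
When three entries generate a small subgroup, one of them can be made
redundant at once.

\begin{lemma} \label{small}
Let $(w,x)$ be a rigid pair and $K = \langle w,x \rangle$. Suppose
that $y \notin K$ and that $H = \langle K,y \rangle$ is small. Then
$H = \langle w,y' \rangle$ for some $y' \in Ky$.
\end{lemma}

\begin{proof}
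The normalizer of $\langle w \rangle$ preserves $\Fix(w)$, so
$\langle w \rangle$ is not normal in $K$. Since $w^2 \neq 1$, it
follows that $K$ is neither abelian nor dihedral. The only other
proper subgroups of small groups are copies of $A_4$. Hence
$K \cong A_4$, the order of $w$ is $3$, and $H$ is $S_4$ or $A_5$.

If $H \cong S_4$, then $Ky$ is the set of odd permutations, and we let
$y'$ be a $4$-cycle. The group $\langle w,y' \rangle$ has order
divisible by $12$ and is not $A_4$, so it is $H$. If $H \cong A_5$,
then a subgroup of order $5$ meets every coset of $K$, so $Ky$
contains an element $y'$ of order $5$. Now $\langle w,y' \rangle$ has
index at most $4$ in $A_5$, so again it is $H$.
\end{proof}

\subsection{Step 2: Counting in a coset}
The next lemma deals with the structural subgroups and the subfield
subgroups together.

\begin{lemma} \label{count}
Let $(w,x)$ be a rigid pair and $K = \langle w,x \rangle$. Let
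$H \geq K$ be a subfield subgroup that is not structural, and let
$z \in \bar G \setminus H$. Then there is $u \in Hz$ such that
$\langle K,u \rangle$ is neither structural nor a subfield subgroup of
order at most $|H|$.
\end{lemma}

\begin{proof}
We bound the number of elements $u \in Hz$ that fail in each way.

Suppose that $\langle K,u \rangle$ is structural. By
Lemma~\ref{rigid}(1), $K$ has a unique fixed point $\alpha$, and $u$
fixes it. The elements $h \in H$ with $hz\alpha = \alpha$ form a coset
of the stabilizer of $\alpha$ in $H$. This stabilizer has index at
least $3$, because $H$ is not structural. So there are at most $|H|/3$
such elements $u$.

Suppose that $\langle K,u \rangle$ is a subfield subgroup of order at
most $|H|$. Let $s$ be its level and $r$ the level of $H$, so that
$s \leq r$. If $s=r$, then Lemma~\ref{rigid}(3) gives
$\langle K,u \rangle \leq H$, whereas $u \notin H$. Hence $s=r/p^j$
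for some $j \geq 1$. By the same lemma, the subfield subgroups of
level $s$ containing $K$ form a chain, so their union has fewer than
$s^3$ elements. The number of such $u$ is therefore less than
\[
    \sum_{j \geq 1} \Bigl( \frac{r}{2^j} \Bigr)^3 = \frac{r^3}{7}
    < \frac{|H|}{2},
\]
where we used $|H| \geq \frac12 r(r^2-1) \geq \frac38 r^3$.

Since $\frac13 + \frac12 < 1$, some element of $Hz$ fails in neither
way.
\end{proof}

\subsection{Step 3: Removing an entry while keeping the first}
We now choose an extremal tuple and apply the two lemmas to it.

\begin{prop} \label{redundant}
Let $(w,g_2,\dots,g_k) \in V_k(G)$ with $w^2 \neq 1$. Then this tuple
is connected to one whose first entry is $w$ and whose last entry is
$1$.
\end{prop}

\begin{proof}
Let $\mathcal{C}$ be the set of tuples that have first entry $w$ and
are connected to the given one. If the proposition fails, then by~(M)
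the following holds.
\begin{itemize}
\item[($*$)] In a tuple of $\mathcal{C}$, none of the last $k-1$
entries lies in the subgroup generated by the other entries.
\end{itemize}
This is impossible for $G \cong S_3$, which is generated by $w$ and
any element outside $\langle w \rangle$. So $q \geq 3$, and $G$ is not
structural. In particular some entry $x = g_i$ does not preserve
$\Fix(w)$, and the pair $(w,x)$ is rigid. Put
$K = \langle w,x \rangle$.

Let $Y$ be the set of all $y \in G$ such that $\langle K,y \rangle$ is
not structural and some tuple of $\mathcal{C}$ begins with $w,x,y$.
This set is non-empty, by Lemma~\ref{rigid}(1). Indeed, if $K$ fixes a
point, then one of the remaining entries $g_j$ moves that point, and
this entry belongs to $Y$. If $K$ fixes no point, then all the
remaining entries belong to $Y$.

We claim that $\langle K,y \rangle$ is a subfield subgroup for every
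$y \in Y$. Otherwise it is small, by Theorem~\ref{dickson}. Since
$y \notin K$ by~($*$), Lemma~\ref{small} and~(M) then give a tuple
$(w,x,y',\dots)$ in $\mathcal{C}$ with $x \in \langle w,y' \rangle$.
This contradicts~($*$) and proves the claim.

Choose $y \in Y$ for which $H = \langle K,y \rangle$ has the largest
order, and a tuple $(w,x,y,z,\dots)$ in $\mathcal{C}$. By~($*$) we
have $z \notin H$. Let $u \in Hz$ be given by Lemma~\ref{count}.
Using~(M) and an exchange of entries, we connect
\[
    (w,x,y,z,\dots) \rightarrow (w,x,y,u,\dots) \rightarrow
    (w,x,u,y,\dots).
\]
As $\langle K,u \rangle$ is not structural, this shows that $u \in Y$.
By the claim and the choice of $y$, the group $\langle K,u \rangle$ is
a subfield subgroup of order at most $|H|$. This contradicts the
choice of $u$.
\end{proof}

\subsection{Step 4: Connecting to a fixed tuple}
If $g$ and $h$ do not commute, then one of $g$, $h$ and $gh$ has order
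greater than $2$. Since $G$ is non-abelian, any generating tuple can
therefore be moved to one whose first entry has order greater than
$2$. Applying this to a generating pair, we may fix $a,b$ with
$G = \langle a,b \rangle$ and $a^2 \neq 1$.

Now take any tuple in $V_k(G)$. By the last paragraph and
Proposition~\ref{redundant}, it is connected to a tuple with an entry
equal to $1$. Replace that entry by $a$ and move it to the first
place. A second application of Proposition~\ref{redundant}, this time
with $w=a$, leads to a tuple $(a,h_2,\dots,h_{k-1},1)$. Finally, (M)
connects
\[
    (a,h_2,\dots,h_{k-1},1) \rightarrow (a,h_2,\dots,h_{k-1},b)
    \rightarrow (a,1,\dots,1,b).
\]
So every vertex of $\tilde\Gamma_k(G)$ is connected to
$(a,1,\dots,1,b)$. Since $k > d(G)$, the graph $\Gamma_k(G)$ is
connected too, by~\cite[Prop.~2.2.1]{P}. Theorem~\ref{main} is proved.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

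\end{document}
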